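# A short proof of the domain theorem and the Itô–Skorohod isometry for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applebaum determined the maximal domains of the Malliavin gradient and divergence of an arbitrary real Lévy process and proved the Itô–Skorohod isometry on the whole Sobolev space $\mathbb D^{1,2}(H)$. We prove these results, their Fock-space versions, and the chaos decomposition on which they rest, starting from the Lévy–Itô decomposition. The main simplification is to obtain the multiple integrals by differentiating an isometry from $L^2(\Omega)$ into Fock space. Their existence, orthogonality and completeness then follow together, for the Gaussian and jump parts at once.

## 1. Previous proofs and what is new

The main results of Applebaum [1] have an algebraic half and a probabilistic half.

The algebraic half concerns the gradient and divergence on Fock space. It is due largely to Lindsay [7, 8]; see also Nualart–Vives [11] and Privault–Wu [14]. Its shortest known proofs use a symmetrisation count or the canonical commutation relations.

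The probabilistic half is Itô's theorem [4] that multiple integrals identify Fock space with the $L^2$ space of the process. This is the longer half of a complete proof, and [1] only outlines it. The principal known routes are the following.

* **Approximation.** Itô [4] constructs the integrals and proves their orthogonality. He then proves completeness by a probabilistic approximation of polynomials in the noise.
* **Stochastic calculus.** Løkka [9], Petrou [13] and Applebaum [1] derive a martingale representation from Itô's formula and iterate it. The iterated integrals must then be identified with multiple integrals. Di Tella–Engelbert [3] give a general martingale approach.
* **Exponential functionals.** Normalised exponentials of the noise have the same inner products as exponential vectors in Fock space; see Parthasarathy [12] and Vershik–Tsilevich [16]. In [16] the chaoses are described by Hermite and Charlier functionals. Takahashi [15] gives a simplified construction of the isomorphism in the Poisson case.

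The most elementary complete treatment I know is that of Last–Penrose [6, §§2–3] (also [5]), which uses exponential functionals of a Poisson process. After the inner-product identity, it constructs the integrals from factorial measures, proves orthogonality by counting matchings, and sums the chaos series of an exponential pathwise and in $L^2$. It also treats atomic intensities and gives explicit kernels, neither of which is needed here. To reach a general Lévy process, one adds the Gaussian theorem [10, §1.1] and takes a tensor product.

**What is new.** We keep the classical inner-product identity (Step 1 of §3) and replace the rest of the probabilistic half by two observations.

1. One mixed derivative shows that the resulting isometry sends $M(R_1)\cdots M(R_n)$, for disjoint $R_j$, to the symmetrised indicator of $R_1\times\dots\times R_n$.
2. These indicators are total because time diagonals are null. Hence the isometry is onto, and its inverse is the multiple integral.

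The proof therefore needs no separate construction of the integrals, no orthogonality computation, and no summation of a random series. It uses no stochastic calculus, orthogonal polynomials, product formula or Mecke formula. I have not seen the proof arranged in this way.

For the algebraic half (§4), we start from Lindsay's description of the divergence as a symmetrisation and use the classical permutation count. I claim no novelty for these two ideas. One short core argument identifies both operators with those of [1], and the isometry is then proved directly on its full domain.

## 2. Statements

Inner products are conjugate-linear on the left. A set is *total* if its linear span is dense.

### Fock space

Let $H$ be a complex separable Hilbert space. Write $(\cdot,\cdot)$ and $|\cdot|$ for the usual inner product and norm of tensors. On $H^{\otimes n}$, the operator
$$\operatorname{Sym}=\frac1{n!}\sum_{\pi\in \mathfrak S_n}\pi$$
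is the orthogonal projection onto the space $H_n$ of symmetric tensors. Put $H_0=\mathbb C$. Note that $H_{n+1}\subset H_n\otimes H$.

Fock space $\Gamma$ consists of the sequences $\psi=(\psi_n)_{n\ge0}$ with $\psi_n\in H_n$ and
$$\|\psi\|^2=\sum_n n!\,|\psi_n|^2<\infty .$$
For a Hilbert space $K$, the space $\Gamma\otimes K$ has the same description with $\psi_n\in H_n\otimes K$. The number operator is $N\psi=(n\psi_n)$, defined whenever this sequence lies in $\Gamma$. The exponential vectors $e(f)=(f^{\otimes n}/n!)$ satisfy
$$\langle e(f),e(g)\rangle=\exp (f,g).$$

As in [1], let $\nabla^-$ and $\nabla^+$ be the closures of the linear maps given by
$$\nabla^-e(f)=e(f)\otimes f,\qquad \nabla^+(e(f)\otimes g)=\frac d{dt}e(f+tg)\Big|_{t=0}. \tag{1}$$
The proof will show that these maps are well defined and closable. Let $\Xi$ be $\operatorname{Dom}\nabla^-$ with its graph norm, and let $\tau$ exchange the last two factors of a tensor.

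**Theorem A.**

(i) *The operators $\nabla^-$ and $\nabla^+$ are each other's adjoints. They are given by*
$$(\nabla^-\psi)_n=(n+1)\psi_{n+1},\qquad (\nabla^+u)_0=0,\qquad (\nabla^+u)_{n+1}=\operatorname{Sym}u_n, \tag{2}$$
*on the domains*
$$\begin{aligned}
\operatorname{Dom}\nabla^-&=\Big\{\psi\in\Gamma:\sum_n n\,n!\,|\psi_n|^2<\infty\Big\},\\
\operatorname{Dom}\nabla^+&=\Big\{u\in\Gamma\otimes H:\sum_n (n+1)!\,|\operatorname{Sym}u_n|^2<\infty\Big\}.
\end{aligned}\tag{3}$$

(ii) *We have $\nabla^+\nabla^-=N$, with equality of domains. The map $(1+N)^{-1/2}:\Gamma\to\Xi$ is unitary.*

(iii) *The operator $\nabla^+$ is a contraction from the Hilbert tensor product $\Xi\otimes H$ to $\Gamma$. For all $u,v\in\Xi\otimes H$,*
$$\langle\nabla^+u,\nabla^+v\rangle=\langle u,v\rangle+\langle\tau(\nabla^-\otimes I)u,(\nabla^-\otimes I)v\rangle. \tag{4}$$

### Lévy processes

Let $X$ be a real Lévy process on $[0,T]$, with Gaussian coefficient $\sigma\ge0$ and Lévy measure $\nu$. No moment condition is imposed. Let $\mathcal F_T$ be the completed $\sigma$-field generated by $X$, and put $\mathcal H=L^2(\Omega,\mathcal F_T,\mathbb P;\mathbb C)$.

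The Lévy–Itô decomposition [2, §2.4] states that
$$X_t=bt+\sigma B_t+\int_{[0,t]\times\{0<|x|<1\}}x\,(\Pi(ds,dx)-ds\,\nu(dx))+\int_{[0,t]\times\{|x|\ge1\}}x\,\Pi(ds,dx).$$
Here the jump measure $\Pi$ of $X$ is a Poisson random measure of intensity $ds\,\nu(dx)$, and $B$ is a Brownian motion independent of $\Pi$. Put
$$S=[0,T]\times\mathbb R,\qquad \rho=\sigma^2\delta_0+\nu,\qquad \mu=dt\otimes\rho,\qquad H=L^2(S,\mu).$$

A *cell* is a set $R=J\times A$, with $J\subset[0,T]$ an interval, of one of two types.

* *Gaussian:* $A=\{0\}$. Then $M(R)$ denotes the increment of $\sigma B$ over $J$.
* *Poisson:* $A\subset\mathbb R\setminus\{0\}$ is Borel and $\nu(A)<\infty$. Then $M(R)=\Pi(R)-\mu(R)$.

Any finite family of cells has a common refinement into finitely many disjoint cells. We use only two consequences of the decomposition.

**(L1)** $M$ is finitely additive and takes independent values on disjoint cells. According to the type of $R$, the variable $M(R)$ is centred Gaussian or centred Poisson, with variance $\mu(R)$.

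**(L2)** The variables $M(R)$ generate $\mathcal F_T$ up to null sets. Indeed, $X$ and the pair $(\sigma B,\Pi)$ determine each other.

**Theorem B.**

(i) *There is a unique unitary $U:\Gamma\to\mathcal H$ such that $Ue(0)=1$ and*
$$U\operatorname{Sym}1_{R_1\times\dots\times R_n}=M(R_1)\cdots M(R_n) \tag{5}$$
*for all pairwise disjoint cells $R_1,\dots,R_n$. The map $I_n=U\operatorname{Sym}$ on $L^2(\mu^n)$ is the multiple Wiener–Lévy integral. Thus all $F\in\mathcal H$ and $u\in L^2(S;\mathcal H)$ have unique orthogonal expansions*
$$F=\sum_n I_n(f_n),\qquad u(s)=\sum_n I_n(u_n(\cdot,s)),\qquad f_n\in H_n,\quad u_n\in H_n\otimes H.$$

(ii) *The gradient $D=(U\otimes I)\nabla^-U^{-1}$ and the divergence $\delta=U\nabla^+(U^{-1}\otimes I)$ are each other's adjoints, and*
$$\begin{aligned}
F\in\operatorname{Dom}D&\iff\sum_n n\,n!\,|f_n|^2<\infty,\\
u\in\operatorname{Dom}\delta&\iff\sum_n(n+1)!\,|\operatorname{Sym}u_n|^2<\infty.
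\end{aligned}$$
*On these domains,*
$$D_sF=\sum_{n\ge1}nI_{n-1}(f_n(\cdot,s)),\qquad \delta u=\sum_{n\ge0}I_{n+1}(\operatorname{Sym}u_n).$$
*Moreover $\delta D=UNU^{-1}$, and $(1+\delta D)^{-1/2}$ is unitary from $\mathcal H$ onto $\mathbb D^{1,2}:=\operatorname{Dom}D$ with its graph norm.*

(iii) *The operator $\delta$ is a contraction from $\mathbb D^{1,2}(H):=L^2(S;\mathbb D^{1,2})$ to $\mathcal H$. For all $u,v\in\mathbb D^{1,2}(H)$,*
$$\mathbb E\big[\overline{\delta u}\,\delta v\big]=\int_S\mathbb E\big[\overline{u(s)}v(s)\big]\mu(ds)+\int_S\!\int_S\mathbb E\big[\overline{D_tu(s)}\,D_sv(t)\big]\mu(ds)\mu(dt). \tag{6}$$

Parts (ii) and (iii) of Theorem B contain the two main results announced in the introduction of [1]. Part (i) covers its Theorems 4.2 and 4.3 and Corollary 4.1. Theorem A covers its Theorems 3.1, 3.2(4), 3.3 and 3.4.

## 3. Proof of Theorem B(i)

### Step 1. An isometry into Fock space

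By (L1), $\mathbb Ee^{iaM(R)}=e^{\mu(R)\ell(a)}$ for real $a$, where $\ell$ and a companion function $\kappa$ are given by
$$\begin{array}{lll}
\text{Gaussian cell:}&\ell(a)=-a^2/2,&\kappa(a)=ia,\\
\text{Poisson cell:}&\ell(a)=e^{ia}-1-ia,&\kappa(a)=e^{ia}-1.
\end{array}$$
In both cases,
$$\ell(c-a)-\ell(-a)-\ell(c)=\overline{\kappa(a)}\,\kappa(c), \tag{7}$$
$$\ell(0)=\ell'(0)=\kappa(0)=0,\qquad \kappa'(0)=i. \tag{8}$$

Let $\varphi=\sum_j a_j1_{R_j}$ be a real step function on finitely many disjoint cells, and let $\ell_j,\kappa_j$ correspond to the type of $R_j$. Define
$$Z_\varphi=\prod_j\exp\big(ia_jM(R_j)-\mu(R_j)\ell_j(a_j)\big),\qquad k_\varphi=\sum_j\kappa_j(a_j)1_{R_j}\in H.$$
Neither expression changes when the cells are refined, so we may write any second step function as $\chi=\sum_j c_j1_{R_j}$ on the same cells. Independence and (7) give
$$\mathbb E\big[\overline{Z_\varphi}Z_\chi\big]=\exp\sum_j\mu(R_j)\overline{\kappa_j(a_j)}\kappa_j(c_j)=\langle e(k_\varphi),e(k_\chi)\rangle. \tag{9}$$

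The $Z_\varphi$ are total in $\mathcal H$. To see this, suppose that $F$ is orthogonal to all of them. For any disjoint cells $R_1,\dots,R_n$, the image of the complex measure $F\,d\mathbb P$ under $(M(R_1),\dots,M(R_n))$ has zero Fourier transform, so it is zero. By refinement, $F\,d\mathbb P$ vanishes on the algebra of events determined by finitely many $M(R)$. Hence $F=0$ by (L2).

By (9) and totality, there is a linear isometry $V:\mathcal H\to\Gamma$ with
$$VZ_\varphi=e(k_\varphi). \tag{10}$$
In particular, $V1=e(0)$.

### Step 2. Differentiate

Fix disjoint cells $R_1,\dots,R_n$, and apply
$$\partial=\frac{\partial^n}{\partial a_1\cdots\partial a_n}\Big|_{a=0}$$
to (10). Gaussian and Poisson variables have all moments, so $a\mapsto Z_\varphi$ is smooth as an $\mathcal H$-valued map, by dominated convergence. The derivative commutes with $V$ and with the coordinate projections of $\Gamma$, since these maps are bounded.

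By (8),
$$\partial Z_\varphi=i^nM(R_1)\cdots M(R_n).$$
The $m$th component of $e(k_\varphi)$ is
$$\frac1{m!}\sum_{j_1,\dots,j_m}\kappa_{j_1}(a_{j_1})\cdots\kappa_{j_m}(a_{j_m})\,1_{R_{j_1}\times\dots\times R_{j_m}}.$$
By (8) again, $\partial$ kills a product of the $\kappa$'s unless each index $1,\dots,n$ occurs exactly once, and in that case it gives $i^n$. Therefore
$$V\big(M(R_1)\cdots M(R_n)\big)=\operatorname{Sym}1_{R_1\times\dots\times R_n}. \tag{11}$$

### Step 3. The isometry is onto

Indicators of cells are total in $H$. Hence indicators of boxes $\prod_{j=1}^n(J_j\times A_j)$, whose sides are arbitrary cells, are total in $H^{\otimes n}$.

Cut $[0,T]$ into $q$ intervals of equal length, and subdivide such a box accordingly. The sub-boxes that use $n$ different time intervals have pairwise disjoint sides. The others have total measure at most
$$\binom n2\frac{T^n}{q}\prod_j\rho(A_j),$$
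which tends to zero as $q\to\infty$. So indicators of boxes with pairwise disjoint sides are already total in $H^{\otimes n}$, and their symmetrisations are total in $H_n$.

The range of $V$ is closed and, by (11), contains a total subset of $\Gamma$. Thus $V$ is unitary. Its inverse $U$ satisfies (5), and totality gives uniqueness.

Finally, the multiple integral is by definition the continuous linear extension of
$$1_{R_1\times\dots\times R_n}\longmapsto M(R_1)\cdots M(R_n)\qquad(R_j\text{ pairwise disjoint});$$
see [1, (4.25)]. The rectangles allowed there split into at most one Gaussian and one Poisson cell, so using cells gives the same definition. We have shown that this extension exists and equals $U\operatorname{Sym}$. The two expansions express the unitarity of $U$ and $U\otimes I$. ∎

## 4. The domains and the isometry

### Proof of Theorem A(i)

Let $G^-$ and $G^+$ be the operators given by the formulas (2) on the domains (3). These domains consist exactly of the inputs for which the output has finite norm.

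For $\psi_{n+1}\in H_{n+1}$ and $u_n\in H_n\otimes H$,
$$n!\,\big((n+1)\psi_{n+1},u_n\big)=(n+1)!\,(\psi_{n+1},\operatorname{Sym}u_n).$$
Summing over $n$ gives $G^\pm\subset(G^\mp)^*$. Testing against vectors with one nonzero component shows that the adjoints must be given by (2), which yields the reverse inclusions. So $G^-$ and $G^+$ are each other's adjoints, and both are closed.

Since $\sum_n(n+1)|f|^{2n}/n!<\infty$, the vectors $e(f)$ and $e(f)\otimes g$ lie in the respective domains. On them, (2) agrees with (1). For $G^+$ this follows by termwise differentiation of the series for $e(f+zg)$, which converges in $\Gamma$ locally uniformly in $z\in\mathbb C$.

It remains to show that these vectors span cores. Let $(G,K)$ be $(G^-,\mathbb C)$ or $(G^+,H)$. The restrictions $G_n$ of $G$ to $H_n\otimes K$ are bounded and have mutually orthogonal ranges. Suppose that $x\in\operatorname{Dom}G$ is orthogonal, in the graph inner product, to every $e(f)\otimes g$ with $f\in H$ and $g\in K$. Put $y_n=(1+G_n^*G_n)x_n$, with adjoints taken in the Fock norms. Replacing $f$ by $tf$ gives
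$$\sum_n t^n\,(y_n,f^{\otimes n}\otimes g)=0\qquad\text{for all }t\in\mathbb R.$$
Every coefficient therefore vanishes. By polarisation, the powers $f^{\otimes n}$ are total in $H_n$, so $y_n=0$. Since $1+G_n^*G_n\ge1$, we get $x=0$.

Thus $G^\pm$ are the closures of the maps (1), that is, $G^\pm=\nabla^\pm$. ∎

### Proof of Theorem A(ii)

By (2) and (3), $\nabla^+\nabla^-\psi$ is defined exactly when $\sum_n n^2n!\,|\psi_n|^2<\infty$, and it then equals $(n\psi_n)$. Also,
$$\|\psi\|_\Xi^2=\sum_n(n+1)!\,|\psi_n|^2. \tag{12}$$
So division of the $n$th component by $\sqrt{n+1}$ is a unitary map from $\Gamma$ onto $\Xi$. ∎

### Proof of Theorem A(iii)

By (12), and because $\operatorname{Sym}$ is an orthogonal projection,
$$\|u\|_{\Xi\otimes H}^2=\sum_n(n+1)!\,|u_n|^2\ \ge\ \sum_n(n+1)!\,|\operatorname{Sym}u_n|^2.$$
This gives $\Xi\otimes H\subset\operatorname{Dom}\nabla^+$ and the contraction property.

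For $u_n,v_n\in H_n\otimes H$ we have
$$(n+1)!\,(\operatorname{Sym}u_n,\operatorname{Sym}v_n)=\sum_{\pi\in\mathfrak S_{n+1}}(\pi u_n,v_n).$$
Both tensors are invariant under the subgroup $\mathfrak S_n$ that fixes $n+1$. Each of its $n!$ elements contributes $(u_n,v_n)$.

Each of the other $n\cdot n!$ permutations has the form $\pi=\alpha\tau\beta$ with $\alpha,\beta\in\mathfrak S_n$. Indeed, choose $\alpha\in\mathfrak S_n$ with $\alpha(n)=\pi(n+1)$; then $\tau\alpha^{-1}\pi$ fixes $n+1$. Such a permutation contributes $(\tau u_n,v_n)$. Hence
$$(n+1)!\,(\operatorname{Sym}u_n,\operatorname{Sym}v_n)=n!\,(u_n,v_n)+n\,n!\,(\tau u_n,v_n), \tag{13}$$
where the last term is absent for $n=0$.

By (2), the component of $(\nabla^-\otimes I)u$ in $H_{n-1}\otimes H\otimes H$ is $nu_n$. That component has weight $(n-1)!$, and $(n-1)!\,n^2=n\,n!$. Summing (13) over $n$ therefore gives (4). All three series converge absolutely by the Cauchy–Schwarz inequality. ∎

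### Proof of Theorem B(ii) and (iii)

Part (ii) and the contraction property are Theorem A conjugated by the unitary $U$.

For (6), use the identification $K\otimes H=L^2(S;K)$. Since $\nabla^-:\Xi\to L^2(S;\Gamma)$ is bounded, $\nabla^-\otimes I$ acts pointwise on $L^2(S;\Xi)$. It sends $u$ to the function $(t,s)\mapsto\nabla^-_tu(s)$ in $L^2(S^2;\Gamma)$, and $\tau$ exchanges $s$ and $t$. Thus (4) reads
$$\langle\nabla^+u,\nabla^+v\rangle=\int_S\langle u(s),v(s)\rangle\,\mu(ds)+\int_S\!\int_S\langle\nabla_t^-u(s),\nabla_s^-v(t)\rangle\,\mu(ds)\mu(dt).$$
This is [1, Corollary 3.1], and its derivation does not use the special form of $(S,\mu)$. Applying $U$ gives (6). ∎

## 5. Remarks

**The identity on all of $\operatorname{Dom}\delta$.** The space $\mathbb D^{1,2}(H)$ is maximal in the sense that it consists of all $u\in L^2(S;\mathcal H)$ with square-integrable derivative. Equation (13), however, needs no hypothesis. For all $u,v\in\operatorname{Dom}\delta$ it gives
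$$\mathbb E\big[\overline{\delta u}\,\delta v\big]=\langle u,v\rangle+\sum_{n\ge1}n\,n!\,(\tau u_n,v_n).$$
The series converges absolutely because the other two series arising from (13) do.

**An auxiliary claim of [1].** Theorem 3.2(1)–(2) in the arXiv version of [1] asserts that $n^{-1/2}\nabla^-:H_n\to H_{n-1}\otimes H$ is unitary for the Fock norms. By (2) it is isometric, but its range is $H_n$. This is a proper subspace when $n\ge2$ and $\dim H\ge2$. For example, when $n=2$ the range is orthogonal to $f\otimes g-g\otimes f$. The proof above does not use that claim, and the main results of [1] are unaffected.
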